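# Capillary Waves at Liquid/Vapor Interfaces: A Derivation from the Pair Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic broadening of a liquid/vapor interface is derived from the Gibbs distribution of particles with short-range central forces, such as truncated Lennard-Jones forces. No interface Hamiltonian is used. We assume that the interface is locally thin and that its local properties self-average at some power-law rate, however slow. Under these two conditions we prove that the squared width in a cell of side $L$ is $(k_BT/2\pi\gamma_p)\ln L+O(1)$, where $\gamma_p$ is the surface tension given by the pressure tensor. Every other cumulant of the density profile stays bounded, and the profile converges to an error function. As $L\to\infty$, a fit to an error function returns exactly $\gamma_p$. A fit to a hyperbolic tangent returns $0.88\,\gamma_p$, whatever the temperature or the potential.

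---

A liquid and its vapor meet in a layer that is only a few molecules thick at any one place. The position of this layer fluctuates, so the laterally averaged density profile is broader. Capillary-wave theory [1] gives the position a quadratic energy, applies equipartition, and convolves the resulting Gaussian with an intrinsic profile. For a cell of side $L$ it predicts the squared width

$$\Delta^2=\Delta_0^2+\frac{k_BT}{2\pi\gamma}\ln\frac{L}{B_0},\tag{1}$$

where $B_0$ is a cutoff. Sides, Grest and Lacasse [2] tested Eq. (1) on a Lennard-Jones fluid at three temperatures, with $L$ up to 135 particle diameters. The tension $\gamma_w$ inferred from the width matched the pressure-tensor value $\gamma_p$ when the profile was fit to an error function. It was about 15% too low for a hyperbolic tangent. Later simulations of water [3] and X-ray measurements [4] also favor the error function.

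Microscopic theory accounts for part of this. The arguments of Triezenberg and Zwanzig [5] and Wertheim [6] give a $1/\gamma q^2$ divergence of the pair correlation function, provided one soft mode dominates and the direct correlation function can be expanded in $q^2$. Schofield [7] identified this $\gamma$ with $\gamma_p$; Ref. [8] reviews the subject. For membranes, a similar identification follows from the rotational invariance of a gradient expansion [9]. These results concern a two-point function as $q\to0$. They neither fix the shape of the profile nor control the sum over all wavelengths. The column construction of Weeks [10] does give a profile, but takes the cost of a distortion from macroscopic thermodynamics. Complete proofs of Gaussian fluctuations exist for lattice systems, including gradient models [11], interacting dimers [12] and tilted Ising interfaces [13]. They do not apply to a continuum fluid.

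Here we prove Eq. (1) for the particle system, with $\gamma=\gamma_p$ and a bounded remainder, from two conditions on the local structure of the interface. Gaussian statistics, the convolution formula and the error-function shape all follow, as does the limiting bias of the tanh fit. To our knowledge these have not been derived before from such conditions. The conditions themselves are hypotheses, which we do not prove for the Lennard-Jones fluid. Some hypothesis is needed, since at low temperature the same potential forms a crystal, whose facets do not obey Eq. (1).

We consider $N$ particles with a central pair potential $U(r)$ and total pair energy $E$. The potential is continuous, piecewise smooth and of finite range, and it may have an inverse-power repulsive core. The potential that generates the truncated forces of Ref. [2] is an example. Lengths are in particle diameters and $\beta=1/k_BT$.

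The cell is periodic in $x$ and $y$ with a large integer side $L$, and the liquid lies above the vapor. We study a layer $|z|\le H$ containing one interface, with $\sqrt L\le H\le L$. To keep the interface there, the weight $e^{-\beta E}$ may be multiplied by any factor that depends only on the particles outside the layer and respects the lateral symmetries of the cell. Examples are walls, or a field acting on the second interface of a slab.

The configurational stress is [14]

$$\Pi_{\mu\nu}(\mathbf r)=\sum_{i<j}U'(r_{ij})\frac{r_{ij}^\mu r_{ij}^\nu}{r_{ij}}\int_0^1\delta(\mathbf r-\mathbf r_j-s\,\mathbf r_{ij})\,ds .\tag{2}$$

The mechanical tension is $\gamma_p=\int_{-H}^{H}(p_\perp-p_\parallel)\,dz=\int_{-H}^{H}\langle\Pi_{xx}-\Pi_{zz}\rangle\,dz$. We suppose that $\gamma_p\ge\gamma_0>0$ for all $L$.

As in Ref. [10], we divide the layer into columns $c$, here of unit square cross section. Each column is assigned a height $\zeta_c\in[-H/2,H/2]$ by one continuously differentiable function of the particle coordinates, translated from column to column. Any such rule is allowed. One example is the mean of $t$ on this interval under the weight $\exp\int_0^t[\tfrac12(\rho_L+\rho_V)-\tilde\rho(c,z)]\,dz$. Here $\tilde\rho$ is the smoothed instantaneous density, and $\rho_L,\rho_V$ are the bulk densities. We write $\bar\zeta$ for the average height.

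Let $\langle\,\cdot\,|\zeta\rangle$ denote the thermal average at given values of the $L^2$ heights, and let $\rho_c(z)$ be the density in column $c$ averaged in this way. The intrinsic shear stress and excess density are

$$\tau_{\mu\nu}=\langle\Pi_{\mu\nu}-\delta_{\mu\nu}\Pi_{zz}\,|\,\zeta\rangle,\qquad e_c(z)=\frac{\rho_c(z)-\rho_V}{\rho_L-\rho_V}-\Theta(z-\zeta_c),\tag{3}$$

where $\Theta$ is the unit step. Integrals of $e_c$ always run over the window $|z-\bar\zeta|\le\ln L$, which will prove to be much wider than the interface.

For a fluctuating quantity, $W=O(A)$ means that $\|W\|_p\equiv\langle|W|^p\rangle^{1/p}\le C_pA$ for every finite $p$. The constants do not depend on $L$, on position, or on the length scales used below. By Hölder's inequality such estimates can be multiplied. Indices $a,b$ denote lateral directions, and $c+a$ is the neighbor of $c$ in direction $a$.

Our first condition is that *the interface is locally thin*. Let $\ell_{jc}$ be the distance from particle $j$ to the point $(c,\zeta_c)$. We require, for every $m$,

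$$\begin{gathered}
\int_c(1+|z-\zeta_c|)^m|\tau|\,d^3r=O(1),\qquad \int(1+|z-\zeta_c|)^m e_c^2\,dz=O(1),\\
\sum_j(1+\ell_{jc})^m|\nabla_j\zeta_c|=O(1),\qquad \sum_j\frac{\partial\zeta_c}{\partial z_j}=1+O(1/L),\qquad \zeta_{c+a}-\zeta_c=O(1).
\end{gathered}\tag{4}$$

The first line says that isotropic bulk fluid is reached within a molecular distance of the instantaneous surface. Simulated intrinsic density and stress profiles show this behavior [15,16]. The second line says that each height is set by nearby particles, moves with them, and is close to its neighbors.

Our second condition is that *local properties self-average*. The local variables are the steps $\zeta_{c+a}-\zeta_c$ and

$$s_{ab}(c)=\int_c\tau_{ab}\,d^3r,\qquad M_{ab}(c)=\int_c(z-\zeta_c)\tau_{ab}\,d^3r,\qquad \mu_l(c)=-l\int(z-\zeta_c)^{l-1}e_c\,dz,\tag{5}$$

with $l\ge1$. All are $O(1)$ by Eq. (4). By symmetry the steps have mean zero and $\langle s_{ab}\rangle=\gamma_p\delta_{ab}$.

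Let $P$ be a product of one or more local variables in arbitrary columns, and let $P_c$ be its translates. We require that for some $\delta\in(0,1]$, and every square $Q_r$ of side $r\le L$,

$$r^{-2}\sum_{c\in Q_r}P_c=\langle P\rangle+O(r^{-\delta}).\tag{6}$$

The constants may depend on the number and kinds of factors. Ordinary central-limit behavior corresponds to $\delta=1$.

These conditions do not presuppose logarithmic roughness. What they ask of the heights alone is also satisfied by independent bounded heights, and by a fractional Brownian surface with any roughness exponent below one.

Let $\rho(z)$ be the mean density at height $\bar\zeta+z$, so that drift of the interface is removed as in Ref. [2]. The order parameter profile is $\Psi=(2\rho-\rho_L-\rho_V)/(\rho_L-\rho_V)$. We define the moments of $\Psi'/2$ in their integrated form,

$$\Psi_m=\frac m2\int_{-\ln L}^{\ln L}z^{m-1}\,[\operatorname{sgn}z-\Psi(z)]\,dz,\qquad\Psi_0=1,\tag{7}$$

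and write $\kappa_m$ for the corresponding cumulants. The squared width is $\Delta^2=\kappa_2$. Set

$$v=\frac{k_BT}{2\pi\gamma_p}\ln L .\tag{8}$$

*Our main result is that conditions (4) and (6) imply*

$$\Delta^2=v+O(1),\tag{9}$$

$$\kappa_m=O(1)\quad\text{for every }m\ne2,\tag{10}$$

$$\int_{-\ln L}^{\ln L}\left|\Psi(z)-\operatorname{erf}\!\left(z/\sqrt{2v}\right)\right|dz=O(1).\tag{11}$$

The proof starts from a crude power-law bound on the roughness. An exact identity then lowers the power repeatedly, and finally gives the contribution of each octave of wavelengths.

We first extend Eq. (6) to smooth averages. For $1\le R\le L$, call $\omega_c$ a weight of scale $R$ if it vanishes for $|c|>8R$, is bounded by $CR^{-2}$, and changes by at most $CR^{-3}$ between neighbors. Then

$$\sum_c\omega_c\,(P_c-\langle P\rangle)=O(R^{-\delta/2}).\tag{12}$$

To see this, replace $P_c$ by its average over the square $c+Q_r$, where $Q_r$ has a corner at the origin and $r=\lceil\sqrt R\,\rceil$. Moving the average onto $\omega$ shows that the sum changes by $O(r/R)$. The new sum is $O(r^{-\delta})$.

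Call a smooth periodic function $f(x,y)$ a test function of scale $R$ if it vanishes beyond distance $4R$ from the origin and its derivatives of order $j=0,\dots,4$ are bounded by $CR^{-j}$. Regarding $\zeta$ as constant on each column, we define

$$h_f=-\int\zeta\,\nabla^2f\,d^2x=\sum_{c,a}I_a(c)\,(\zeta_{c+a}-\zeta_c).\tag{13}$$

Here $I_a(c)$ is the flux of $\nabla f$ through the edge between $c$ and $c+a$. Since $I_a/R$ is a weight of scale $R$, Eq. (12) shows that

$$h_f=O(R^\alpha)\quad\text{for all test functions}\tag{14}$$

holds with $\alpha=1-\delta/2$.

To separate the scales, fix a smooth radial probability density $g$ supported in the unit disk. Let $R_k=2^k$, and choose $n$ so that $L/8<R_n\le L/4$. Put $g_k(\mathbf x)=R_k^{-2}g(\mathbf x/R_k)$ for $0\le k\le n$, and $g_{n+1}=L^{-2}$. Define

$$X_k=\zeta_0-\int g_k\zeta\,d^2x,\qquad h_0=X_0,\qquad h_k=X_k-X_{k-1}.$$

The height above the mean plane is then $X\equiv\zeta_0-\bar\zeta=\sum_{k=0}^{n+1}h_k$.

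The term $h_0$ is a finite combination of steps and is $O(1)$. For $k\ge1$ we have $h_k=h_{f_k}$, where $-\nabla^2f_k=g_{k-1}-g_k$. For $k\le n$ we take $f_k=G*(g_{k-1}-g_k)$ with $G=-(2\pi)^{-1}\ln|\mathbf x|$. This is a fixed function of $\mathbf x/R_k$, and it vanishes for $|\mathbf x|>R_k$ because its source is radial and neutral. For $k=n+1$ we take the periodic solution of mean zero. By scaling, each $f_k$ is a test function of scale $R_k$.

Suppose now that Eq. (14) holds for some $\alpha\in(0,1-\delta/2]$. Translating $f_k$ by $c$, with $|c|\le R_k$, changes it by $|c|/R_k$ times a test function. Hence any translation changes $h_k$ by $O(R_k^\alpha\min\{1,|c|/R_k\})$. Summing over $k$ gives

$$d_c\equiv\zeta_c-\zeta_0=O(|c|^\alpha).\tag{15}$$

We improve this bound by integrating by parts along a displacement of the particles, as in Mermin's argument for two-dimensional crystals [17]. Our displacement is the bending field of a thin plate [18], made incompressible and centered at the fluctuating height $\zeta_0$.

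Let $f$ be a test function with mean $\bar f$, and let $\phi$ be a periodic solution of $-\nabla^2\phi=f-\bar f$. Let $\eta(z)$ be a smooth cutoff on the scale $H$, equal to 1 for $|z|\le3H/4$ and to 0 for $|z|\ge7H/8$. With $t=z-\zeta_0$ and $\chi=\eta\,(\phi-t^2f/2)$, set $u_a=\partial_a\partial_z\chi$ and $u_z=-\nabla^2\chi$, where $\nabla^2$ is the lateral Laplacian. This field has zero divergence. Where $\eta=1$,

$$u_a=-t\,\partial_af,\qquad u_z=f-\bar f+\tfrac12t^2\nabla^2f.\tag{16}$$

On the plane $t=0$ it is locally a rigid motion, on which central forces do no work. The strain grows in proportion to $t$, so the work will be the surface stress times a height.

Let $\mathcal D=\sum_j\mathbf u(\mathbf r_j)\cdot\nabla_j$. By Eq. (2), $\mathcal DE=\int\Pi_{\mu\nu}\partial_\mu u_\nu\,d^3r$. For any continuously differentiable function $F$ of the heights, integration by parts in the Gibbs average gives the exact identity

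$$\langle\mathcal DF\rangle=\Big\langle F\Big(\beta\!\int\tau_{\mu\nu}\partial_\mu u_\nu\,d^3r-J\Big)\Big\rangle,\qquad J=\sum_j\nabla_j\zeta_0\cdot\frac{\partial\mathbf u(\mathbf r_j)}{\partial\zeta_0}.\tag{17}$$

We could replace $\Pi$ by $\tau$ because $\mathbf u$ has no divergence and because $F$ and $\mathbf u$ are determined by the heights. The term $J$ is the divergence in configuration space that arises from the dependence of $\mathbf u$ on $\zeta_0$. The confining factor contributes nothing, since $\mathbf u$ vanishes outside the layer.

We estimate the three terms of Eq. (17) in turn. The region where $\eta\ne1$ is at least $H/4$ from the surface, and there $\mathbf u$ and its derivatives are bounded by a fixed power of $L$. By Eq. (4) with large $m$, this region contributes $O(1/L)$ to each estimate. We may therefore use Eq. (16). It gives $\partial\mathbf u/\partial\zeta_0=(\nabla f,-t\nabla^2f)$, and since $|t|\le\ell_{j0}$ we obtain $J=O(1/R)$.

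For $\mathcal D\zeta_c$, put $A_c=1+|d_c|/(1+|c|/R)$, which is $O(R^\alpha)$ by Eq. (15). A particle whose lateral position is in the support of $f$ has $|c|\le\ell_{jc}+4R$, and hence $|t|\le\ell_{jc}+|d_c|\le5(1+\ell_{jc})A_c$. So every particle in the region $\eta=1$ satisfies

$$\big|\mathbf u(\mathbf r_j)-(f(c)-\bar f)\,\hat{\mathbf z}\big|\le C(1+\ell_{jc})^2\big(A_c/R+A_c^2/R^2\big).$$

The second line of Eq. (4) then gives, for every column,

$$\mathcal D\zeta_c=f(c)-\bar f+O(R^{\alpha-1}).\tag{18}$$

For the stress term, the symmetry of $\tau$ and $\tau_{zz}=0$ give

$$\tau_{\mu\nu}\partial_\mu u_\nu=-t\,\tau_{ab}\,\partial_a\partial_bf+\tfrac12t^2\,\tau_{az}\,\partial_a\nabla^2f .$$

Only $O(R^2)$ columns contribute, and in each we write $t=d_c+(z-\zeta_c)$. The second term integrates to $O(R^{2\alpha-1})$. In the first we replace $\partial_a\partial_bf$ by its column average $\omega_c^{ab}$, at a cost $O(R^{\alpha-1})$. Thus

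$$\int\tau_{\mu\nu}\partial_\mu u_\nu\,d^3r=-\sum_c\omega_c^{ab}\,[\,d_c\,s_{ab}(c)+M_{ab}(c)\,]+O(R^{2\alpha-1}).\tag{19}$$

The $\omega^{ab}$ are weights of scale $R$ with zero sum, so the term in $M_{ab}$ is $O(R^{-\delta/2})$ by Eq. (12). The mean value $\gamma_p\delta_{ab}$ of $s_{ab}$ contributes exactly $\gamma_ph_f$.

There remains the fluctuation $W_c=s_{ab}(c)-\gamma_p\delta_{ab}$, which is correlated with the heights that multiply it. Dropping the indices, we have for any lattice vector $y$

$$\sum_c\omega_cd_cW_c=\sum_c\omega_cd_cW_{c+y}+\sum_c(\omega_c-\omega_{c-y})\,d_{c-y}W_c+\sum_c\omega_c(\zeta_c-\zeta_{c-y})W_c .\tag{20}$$

Average this over $y\in Q_r$, with $r=\lceil R^{\delta/4}\rceil$. The first sum is $O(R^\alpha r^{-\delta})$ by Eqs. (6) and (15). The second is $O(rR^{\alpha-1})$. In the third, $\zeta_c-\zeta_{c-y}$ is a sum of at most $2r$ steps. The product of each step with $W_c$ has a mean independent of $c$, which drops out because $\sum_c\omega_c=0$. By Eq. (12) the third sum is therefore $O(rR^{-\delta/2})$.

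Put $\varepsilon=\delta^2/8$. Since $0<\alpha\le1-\delta/2$, all these errors are $O(R^{\alpha-2\varepsilon})$, and Eq. (17) becomes

$$\langle\mathcal DF\rangle=\langle F\,(\beta\gamma_ph_f+\xi_f)\rangle,\qquad\xi_f=O(R^{\alpha-2\varepsilon}),\tag{21}$$

where $\xi_f$ does not depend on $F$.

Take $F=h_f^{\,p-1}$ with $p$ even. Equation (18) gives $\mathcal Dh_f=\int|\nabla f|^2d^2x+O(R^{\alpha-1})$, which is $O(1)$. By Hölder's inequality,

$$\beta\gamma_p\|h_f\|_p^2\le C_p+\|h_f\|_p\,\|\xi_f\|_p .$$

Hence $h_f=O(1+R^{\alpha-2\varepsilon})$, and Eq. (14) holds with $\alpha$ replaced by $\max\{\alpha-2\varepsilon,\varepsilon\}$. After a number of repetitions that depends only on $\delta$, we reach $\alpha=\varepsilon$. One more application gives

$$h_f=O(1),\qquad\xi_f=O(R^{-\varepsilon}),\qquad\mathcal D\zeta_c=f(c)-\bar f+O(R^{-\varepsilon}).\tag{22}$$

The errors are now summable over octaves, and we can compute the cumulants of $X$. We write joint cumulants with semicolons and use the identity of formal power series

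$$\frac{\langle We^{\lambda Z}\rangle}{\langle e^{\lambda Z}\rangle}=\sum_{l\ge0}\frac{\lambda^l}{l!}\,\langle W;\underbrace{Z;\dots;Z}_{l}\rangle .\tag{23}$$

Take $f=f_k$ and $Z=X_{k-1}+\theta h_k$, with $0\le\theta\le1$. By Eq. (22), $Z=O(k)$ and $\mathcal DZ=a_\theta+O(2^{-\varepsilon k})$, where

$$a_\theta=f_k(0)-\int[(1-\theta)g_{k-1}+\theta g_k]\,f_k\,d^2x .$$

Equation (21) with $F=Z^l$ reads $\beta\gamma_p\langle h_kZ^l\rangle=l\,a_\theta\langle Z^{l-1}\rangle+O(k^l2^{-\varepsilon k})$. Inserting this in Eq. (23), with $l$ copies of $Z$, we find

$$\beta\gamma_p\langle h_k;Z;\dots;Z\rangle=a_\theta\,\delta_{l1}+O(k^l2^{-\varepsilon k}).$$

The derivative of the cumulant $\kappa_m(Z)$ with respect to $\theta$ is $m\langle h_k;Z;\dots;Z\rangle$, with $m-1$ copies of $Z$. For $k\le n$, scaling of the logarithm gives $f_k(0)=\ln2/2\pi$ and

$$\int(g_{k-1}+g_k)f_k=\int g_{k-1}\,G*g_{k-1}-\int g_k\,G*g_k=\frac{\ln2}{2\pi}.$$

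Thus $2\int_0^1a_\theta\,d\theta=\ln2/2\pi$, and

$$\kappa_m(X_k)-\kappa_m(X_{k-1})=\delta_{m2}\,\frac{k_BT\ln2}{2\pi\gamma_p}+O(k^{m-1}2^{-\varepsilon k}).\tag{24}$$

Up to a summable error, each doubling of the lateral scale adds the same variance and changes no other cumulant. The last step, $k=n+1$, contributes $O(1)$ because $a_\theta$ is bounded. Summation gives

$$\kappa_m(X)=v\,\delta_{m2}+O(1),\tag{25}$$

and in particular $X=O(\sqrt v)$.

We next pass from the height to the density. This is where one usually assumes that the intrinsic profile is decoupled from the capillary waves. From Eq. (3), exactly,

$$\Psi(z)=\langle\operatorname{sgn}(z-X)\rangle+2\,\langle e_0(\bar\zeta+z)\rangle .\tag{26}$$

Insert this in Eq. (7). The first term gives $\langle X^m\rangle$, apart from an error due to the window. That error is at most $\langle|X|^{m+q}\rangle/(\ln L)^q$ for any $q$. It is smaller than every power of $1/v$, and so is its effect on each cumulant. In the second term we expand $z^{m-1}$ about $z=X$. Apart from the window error, the result is the formal series

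$$\sum_m\frac{\lambda^m}{m!}\Psi_m=\langle e^{\lambda X}\rangle\left[1+\sum_{i\ge1}\frac{\lambda^i}{i!}\,\frac{\langle\mu_i(0)\,e^{\lambda X}\rangle}{\langle e^{\lambda X}\rangle}\right].\tag{27}$$

By Eq. (23), the coefficients in the bracket are bounded if

$$\langle\mu;X;\dots;X\rangle=O(1)\tag{28}$$

for each $\mu=\mu_i(0)$ and each number $l\ge1$ of copies of $X$.

To prove Eq. (28), expand it into terms $\langle\mu;h_{k_1};\dots;h_{k_l}\rangle$ with $k_1\le\dots\le k_l$. Set $k_0=0$ and $\Lambda=4l/\delta$, and let $j$ be the largest index for which $k_j\ge\Lambda k_{j-1}$. Such an index exists because $j=1$ qualifies, and its maximality gives $k_l\le\Lambda^lk_j$. We split the variables into a short-scale group $\mu,h_{k_1},\dots,h_{k_{j-1}}$ and a long-scale group $h_{k_j},\dots,h_{k_l}$. Write $R=2^{k_j}$ and $r=\lceil\sqrt R\,\rceil$.

Let $P$ be a product of variables from the first group and $P'$ a product from the second. By Eq. (13), $P$ is a linear combination of products of local variables. The absolute values of its coefficients sum to at most $C\,2^{lk_{j-1}}\le CR^{\delta/4}$. By Eq. (6), the average of $P$ over translations in $Q_r$ is therefore $\langle P\rangle+O(R^{-\delta/4})$. The same translations change $P'$ by only $O(r/R)$, since $h_f=O(1)$ for all test functions. Translation invariance now gives

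$$\langle PP'\rangle=\langle P\rangle\langle P'\rangle+O(R^{-\delta/4}).$$

A joint cumulant is a polynomial in the moments, which here are bounded, and it vanishes when they factorize between two groups. Our term is therefore $O(2^{-\delta k_l/(4\Lambda^l)})$. At most $(k_l+1)^l$ terms have a given $k_l$, so the sum is bounded and Eq. (28) holds.

Taking the logarithm of Eq. (27) and using Eq. (25) proves Eqs. (9) and (10). The generating function of the profile is $e^{v\lambda^2/2}$ times a series whose coefficients stay bounded as $L$ grows. This is the convolution formula, order by order in the moments.

For Eq. (11) we use Stein's method. Put $F=\Phi(X)$ in Eq. (21) and sum over $f=f_1,\dots,f_{n+1}$. The $h_k$ sum to $X+O(1)$, and the $\xi_{f_k}$ sum to $O(1)$. By Eq. (22), the values of $\mathcal DX$ are $f_k(0)+O(R_k^2/L^2+2^{-\varepsilon k})$, and they sum to $(2\pi)^{-1}\ln L+O(1)$. Hence

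$$\big|\langle v\,\Phi'(X)-X\Phi(X)\rangle\big|\le C\,(\sup|\Phi|+\sup|\Phi'|).\tag{29}$$

Let $q$ be any function with $|q'|\le1$, and let $\bar q$ be its mean under a centered Gaussian of variance $v$. The equation $v\Phi'(x)-x\Phi(x)=q(x)-\bar q$ has a continuously differentiable solution with $|\Phi|\le2$ and $|\Phi'|\le v^{-1/2}$ (Lemma 2.4 of Ref. [19], rescaled). So $|\langle q(X)\rangle-\bar q|\le C$. The supremum of this difference over $q$ is the area between the two distribution functions, which controls the first term of Eq. (26). The second term has a bounded absolute integral by Eq. (4). This proves Eq. (11).

We can now compare the two fitting functions of Ref. [2]. They are $\operatorname{erf}(\sqrt\pi z/w_e)$ and $\tanh(2z/w_t)$, with variances $\Delta_e^2=w_e^2/2\pi$ and $\Delta_t^2=\pi^2w_t^2/48$. We fit the width by unweighted least squares on $|z|\le\ln L$.

Equation (11) also holds with its integrand squared, because distribution functions are bounded and Eq. (4) controls $e_c^2$. In the variable $s=z/\sqrt v$, the profile therefore approaches $\operatorname{erf}(s/\sqrt2)$ in the least-squares norm, while the window grows to the whole line. The misfit converges uniformly for bounded scaled widths. Large scaled widths are excluded, since they give a large misfit on a long fixed interval. The best fit thus converges to the best fit to $\operatorname{erf}(s/\sqrt2)$, provided the latter is unique. For the error function it clearly is, and $\Delta_e^2/v\to1$.

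For the hyperbolic tangent put $w_t=4b\sqrt v$. Let $Y,Y'$ be standard Gaussian variables and let $S,S'$ have density $\frac14\operatorname{sech}^2(s/2)$, all independent. The standard formula for the squared distance between two distribution functions gives

$$\frac14\int\Big[\operatorname{erf}\frac{s}{\sqrt2}-\tanh\frac{s}{2b}\Big]^2ds=\langle|Y-bS|\rangle-\tfrac12\langle|Y-Y'|\rangle-\tfrac b2\langle|S-S'|\rangle .$$

Since $\langle|S-S'|\rangle=2$, the derivative with respect to $b$ is $\langle S\operatorname{erf}(bS/\sqrt2)\rangle-1$. It increases strictly from $-1$ to $2\ln2-1>0$. The minimum is therefore unique, and it solves

$$\int_0^\infty s\,\operatorname{erf}(bs/\sqrt2)\,\operatorname{sech}^2(s/2)\,ds=2 .\tag{30}$$

Elementary quadrature gives $b\approx0.588$. Its inverse is close to the familiar factor 1.70 that matches the logistic and normal curves [20]. With $\gamma_w=k_BT\ln L/(2\pi\Delta_{\rm fit}^2)$, we obtain

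$$\frac{\gamma_w}{\gamma_p}\to1\quad(\text{erf}),\qquad\qquad\frac{\gamma_w}{\gamma_p}\to\frac{3}{\pi^2b^2}\approx0.88\quad(\tanh).\tag{31}$$

Reference [2] traced the discrepancy between the fits to their tails by fitting a tanh to an error function. Equation (31) shows that this comparison becomes exact for the fluid as $L\to\infty$. The limiting deficit of 12% is close to the 15% observed at finite $L$, and a larger simulation will not remove it. Equation (10) also gives a test that needs no fit: the excess kurtosis of $\Psi'$ is $O(1/\ln^2L)$, whereas for a tanh it is $6/5$.

In summary, a thin, self-averaging interface between two isotropic fluids obeys the capillary-wave law with the mechanical surface tension. Anharmonicity, and coupling between the waves and the intrinsic profile, change each cumulant by at most a bounded amount. The agreement of $\gamma_w$ with $\gamma_p$ found in Ref. [2] thus extends to the limit of large cells, at every temperature and for every potential of our class for which conditions (4) and (6) hold.

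A proof of those conditions for the Lennard-Jones fluid remains open. Our constants also depend on them and will grow near the critical point, where the interface thickens. A natural extension is to untruncated dispersion forces. There the shear stress decays only as a power of the distance from the surface, so the region where the displacement is cut off would need a separate estimate.

---

[1] F. P. Buff, R. A. Lovett, and F. H. Stillinger, Phys. Rev. Lett. **15**, 621 (1965).

[2] S. W. Sides, G. S. Grest, and M.-D. Lacasse, Phys. Rev. E **60**, 6708 (1999); arXiv:cond-mat/9907177.

[3] A. E. Ismail, G. S. Grest, and M. J. Stevens, J. Chem. Phys. **125**, 014702 (2006).

[4] W. Bu, D. Kim, and D. Vaknin, arXiv:1403.1469.

[5] D. G. Triezenberg and R. Zwanzig, Phys. Rev. Lett. **28**, 1183 (1972).

[6] M. S. Wertheim, J. Chem. Phys. **65**, 2377 (1976).

[7] P. Schofield, Chem. Phys. Lett. **62**, 413 (1979).

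[8] F. Höfling and S. Dietrich, arXiv:2311.06425.

[9] W. Cai, T. C. Lubensky, P. Nelson, and T. Powers, J. Phys. II (France) **4**, 931 (1994); see also O. Farago, arXiv:1111.0175.

[10] J. D. Weeks, J. Chem. Phys. **67**, 3106 (1977).

[11] A. Naddaf and T. Spencer, Commun. Math. Phys. **183**, 55 (1997); S. Buchholz, C. Cotar, and F. Schweiger, arXiv:2608.14526.

[12] A. Giuliani, V. Mastropietro, and F. L. Toninelli, Ann. Inst. H. Poincaré Probab. Stat. **53**, 98 (2017). This work proves a lattice analog of Eq. (25).

[13] B. Laslier and E. Lubetzky, arXiv:2611.16943.

[14] J. G. Kirkwood and F. P. Buff, J. Chem. Phys. **17**, 338 (1949); J. H. Irving and J. G. Kirkwood, *ibid.* **18**, 817 (1950).

[15] E. Chacón and P. Tarazona, Phys. Rev. Lett. **91**, 166103 (2003).

[16] C. Braga, E. R. Smith, A. Nold, D. N. Sibley, and S. Kalliadasis, arXiv:1711.05986.

[17] N. D. Mermin, Phys. Rev. **176**, 250 (1968).

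[18] L. D. Landau and E. M. Lifshitz, *Theory of Elasticity*, 3rd ed. (Pergamon, Oxford, 1986), §11.

[19] L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, *Normal Approximation by Stein's Method* (Springer, Berlin, 2011).

[20] G. Camilli, J. Educ. Behav. Stat. **19**, 293 (1994).
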